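\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\Conf}{\mathrm{Conf}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{The $K(\pi,1)$ problem for affine simplicial arrangements of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Deligne's theorem to every simplicial arrangement of $\R^n$, $n\geq 6$, whose irreducible vertex localizations are of classical type. In particular, every locally crystallographic simplicial arrangement of $\R^n$, $n\geq 9$, has a $K(\pi,1)$ complement. No symmetry is assumed, and each dimension contains uncountably many such arrangements. We also prove, in all dimensions, that an arrangement of hyperplanes $x_i=a$, $x_i\pm x_j=a$ with no obtuse dihedral angle has a $K(\pi,1)$ complement.
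\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a locally finite set of affine hyperplanes in $\R^n$, and let $\Y(\A)\subset\C^n$ be the complement of their complexifications. The components of $\R^n\setminus\bigcup_{H\in\A}H$ are the \emph{chambers}. A \emph{vertex} is a point which is an intersection of hyperplanes, and the \emph{localization} at a vertex consists of the hyperplanes through it. For finite arrangements there is a sufficient condition for asphericity which involves only the shape of the chambers.

\begin{theorem}[\cite{Del}]\label{t:del}
If $\A$ is finite and central and all its chambers are simplicial cones, then $\Y(\A)$ is a $K(\pi,1)$ space.
\end{theorem}

Call $\A$ \emph{affine simplicial} if all its chambers are bounded open simplices (see \cite{CMW} for a more general setting). The basic examples come from irreducible affine Weyl groups, and then $\pi_1\Y(\A)$ is a pure affine Artin group. Asphericity was established for: 1) types $\wt A_n$ and $\wt C_n$ \cite{Oko}; 2) type $\wt B_n$, by Callegaro, Moroni and Salvetti \cite{CMS}, who reduced it to Theorem \ref{t:del}; 3) all affine Weyl groups, by Paolini and Salvetti \cite{PS}. A proof for all Coxeter groups has recently been announced \cite{OAI}.

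These results all concern reflection arrangements, whereas Theorem \ref{t:del} needs no group. This suggests the question whether \emph{every} affine simplicial arrangement is aspherical. We answer it for the arrangements which are locally of classical type.

Denote by $\D_r^k$ the arrangement in $\R^r$ made of the hyperplanes $y_i=\pm y_j$ together with $y_1=0,\dots,y_k=0$, where $0\leq k\leq r$. An irreducible central arrangement is \emph{classical} if it is linearly isomorphic to the reflection arrangement of type $A_r$ or to some $\D_r^k$. Given arbitrary subsets $\Sigma_1,\dots,\Sigma_n$ of $\frac12\Z$, put
$$
\wt\D_n(\Sigma):=\{x_i\pm x_j=m \mid i<j,\ m\in\Z\}\cup\{x_i=\sigma\mid 1\le i\le n,\ \sigma\in\Sigma_i\}.
$$
Taking all the $\Sigma_i$ equal to $\emptyset$, $\Z$ or $\frac12\Z$ gives the types $\wt D_n$, $\wt B_n$ and $\wt C_n$.

\begin{theorem}\label{t:main}
Let $\A$ be an affine simplicial arrangement in $\R^n$, $n\geq 6$. Assume that every vertex localization which is irreducible is classical. Then $\Y(\A)$ is a $K(\pi,1)$ space. Moreover, either $\A$ is affinely isomorphic to some $\wt\D_n(\Sigma)$, or its chambers form the Coxeter complex of type $\wt A_n$.
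\end{theorem}

A finite simplicial arrangement is \emph{crystallographic} if its linear forms can be scaled so that each of them is an integral combination of the walls of every chamber \cite{Cun}. By the classification of Cuntz and Heckenberger \cite{CH}, every irreducible crystallographic arrangement of rank at least $9$ is classical. Hence:

\begin{cor}
Let $\A$ be an affine simplicial arrangement in $\R^n$, $n\geq 9$, with crystallographic vertex localizations. Then $\Y(\A)$ is a $K(\pi,1)$ space.
\end{cor}

Here is the idea of the proof. The function $\cos 2\pi x$ turns a point of $\Y(\wt\D_n(\Sigma))$ into a configuration of $n$ points in a plane with two cone points. Forgetting one of the $n$ points is not a fibration in general. We let the two cone points move instead, and forget \emph{them}. This is a fibration whose fibre has complex dimension two for every $n$, and that fibre can be handled by non-positive curvature.

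The second result allows unbounded and non-simplicial chambers and holds in every dimension.

\begin{theorem}\label{t:main2}
Let $\A$ be a locally finite arrangement in $\R^n$ whose hyperplanes have the form $x_i=a$ or $x_i\pm x_j=a$. If no chamber has an obtuse dihedral angle, then $\Y(\A)$ is a $K(\pi,1)$ space.
\end{theorem}

The closest earlier work outside the reflection case is by Goldman and Huang \cite{GH}. They introduced \emph{admissible} arrangements, whose vertex localizations are products of standard arrangements of types $B$, $D$ and (skewed) $A$, and used injective metrics to prove asphericity for certain classes of them. Such localizations have the directions and angles required in Theorem \ref{t:main2}. So that theorem applies to all essential admissible arrangements, whatever the dimension and with no periodicity assumption.

Several ingredients are borrowed. Moving one branch point is Brieskorn's method for type $D_n$ \cite{Bri} (see also \cite{ADR}). The orbifold description of the classical affine types is due to Allcock \cite{All}, and Roushon \cite{Rou} studied the asphericity of orbifold configuration spaces. The curvature test is of the kind used by Falk \cite{Fal} and by Charney and Davis \cite{CD}.

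We do not settle the general question. Theorem \ref{t:main} says nothing about $n\leq 5$, or about arrangements with a non-classical irreducible vertex. It does reduce the question, in any dimension $n\geq6$, to the arrangements having such a vertex.

Section \ref{s:pre} collects facts about classical arrangements, the curvature criterion and a local computation. In Section \ref{s:kpi} we treat $\wt\D_n(\Sigma)$ and prove Theorem \ref{t:main2}. Theorem \ref{t:main} is proved in Section \ref{s:simp}.

\section{Preliminary results}\label{s:pre}

\subsection{Chambers of classical arrangements}\label{ss:ch}
We identify a linear hyperplane with a defining form. For a chamber $C$ of a simplicial arrangement, let $\Pi(C)$ be its set of walls, taken positive on $C$. Two walls are \emph{joined} if a third hyperplane contains their intersection, and this makes $\Pi(C)$ a graph. A finite simplicial arrangement is irreducible if and only if this graph is connected \cite{CM}. Crossing a wall $\gamma$ changes its sign, adds a multiple of $\gamma$ to each wall joined to it, and leaves the other walls unchanged.

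For $J\subset\Pi(C)$, let $\A_J$ consist of the hyperplanes whose forms lie in the span of $J$. A connected $J$ is \emph{of type $A$} or \emph{of type $D$} if $\A_J$ is isomorphic to $A_r$ or to some $\D_r^k$, respectively. For $r\geq4$ these possibilities exclude each other, as one sees by counting hyperplanes. A set of type $A$ is a path, and all its connected subsets are of type $A$.

After a signed permutation of the coordinates, a chamber of $\D_r^k$ is either
$$0<y_1<y_2<\dots<y_r \qquad\text{or}\qquad |y_1|<y_2<\dots<y_r .$$
We then call $(y_1,\dots,y_r)$ an \emph{adapted frame}. The walls are $\beta_i=y_{i+1}-y_i$ for $1\leq i<r$, which form a path, and a \emph{special wall} $\beta$.

In the first case $\beta=y_1$ is joined only to $\beta_1$. In the second case $\beta=y_1+y_2$ is joined to $\beta_2$ and possibly to $\beta_1$, and changing the sign of $y_1$ exchanges $\beta$ and $\beta_1$. We will use two immediate consequences.

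\begin{itemize}
\item[(F1)] A connected set of $s\geq4$ walls is of type $D$ if it equals $\{\beta,\beta_1,\dots,\beta_{s-1}\}$, and of type $A$ otherwise.
\item[(F2)] The span of $\beta_i$ and $\beta_{i+1}$ contains exactly one further hyperplane, namely $\beta_i+\beta_{i+1}$. So the scaling of one $\beta_i$ determines that of the others. The same holds for a path of type $A$.
\end{itemize}

\begin{lemma}\label{l:frame}
For $r\geq5$, the arrangement $\D_r^k$ determines the forms $y_1,\dots,y_r$ up to order, signs and a common scalar.
\end{lemma}
\begin{proof}
Regard flats as subspaces spanned by forms of the arrangement. An irreducible flat of rank $3$ is either some $\langle y_i,y_j,y_l\rangle$ or the span of the differences of four signed coordinates. Up to signed permutations, the flats of rank $2$ are
$$\langle y_1,y_2\rangle,\qquad \langle y_1-y_2,\,y_2-y_3\rangle,\qquad \langle y_1-y_2,\,y_3-y_4\rangle,\qquad \langle y_1,\,y_2-y_3\rangle .$$
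They lie in $r-2$, $2r-5$, $2$ and $1$ irreducible flats of rank $3$, respectively. So for $r\ge5$ the planes $\langle y_i,y_j\rangle$ are determined, and hence so are the lines $\R y_i$. The forms $y_i\pm y_j$ then fix the relative scales.
\end{proof}

\subsection{A curvature criterion}
Let $K$ be a finite $2$-dimensional complex of convex Euclidean polygons, let $Z$ be a manifold, possibly with boundary, and let $f:Z\to K$ be continuous. For a cell $\sigma$, let $U_\sigma$ be the preimage of the open star of $\sigma$. The components of $U_\sigma$ are the \emph{pieces over $\sigma$}.

Let $U$ be a piece over a vertex $v$, with universal cover $\wt U$. Its \emph{link} is the following metric graph. The vertices are the components of the preimages in $\wt U$ of the sets $U_e$, for edges $e\ni v$. The edges are the components of the preimages of the sets $U_\tau$, for polygons $\tau\ni v$. Incidence is inclusion, and the length of an edge is the angle of $\tau$ at $v$.

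We call $U$ \emph{good} if $\wt U$ and all these components are contractible, and the link has no cycle shorter than $2\pi$.

\begin{lemma}\label{l:crit}
If all the pieces over vertices are good, then every component of $Z$ is a $K(\pi,1)$ space.
\end{lemma}
\begin{proof}
Assume $Z$ is connected. By hypothesis all pieces are aspherical and all inclusions between pieces are injective on $\pi_1$. Their fundamental groups therefore form a complex of groups over the polygonal complex having one copy of $\sigma$ for each piece over $\sigma$. Its fundamental group is $\pi_1Z$, by van Kampen's theorem.

The links of the local developments at the vertices are the graphs just defined, so this complex of groups is non-positively curved. There are finitely many shapes of cells. By \cite[III.$\mathcal C$.4.17]{BH} the complex of groups is developable, and its simply connected development $X$ is CAT$(0)$.

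In particular each piece is $\pi_1$-injective in $Z$. The lifts of the pieces to the universal cover $\wt Z$ are thus contractible open sets, and ordered by reverse inclusion they form the face poset of $X$. Every point of $\wt Z$ lies in a smallest such set. By McCord's theorem \cite{McC}, $\wt Z$ is weakly equivalent to $X$, which is contractible.
\end{proof}

\subsection{A local model}
The universal cover of $\{(x,y)\in\C^2\mid x\neq\pm y\}$ is $\C^2$, with $x-y=e^s$ and $x+y=e^t$. The preimage of the two coordinate axes is the union of the disjoint lines $s-t=\pi\mathrm{i}j$, $j\in\Z$. For $I\subset\Z$ put
$$V_I:=\{(s,t)\in\C^2\mid s-t\notin\pi\mathrm{i}I\}.$$
Divide $\R^2$ into eight sectors of angle $\pi/4$ by the axes and the diagonals, and map $V_I$ to $\R^2$ by $(\Re x,\Re y)$. We regard $V_I$ as a piece over the origin.

\begin{lemma}\label{l:model}
The piece $V_I$ is good for every $I\subset\Z$.
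\end{lemma}
\begin{proof}
The space $V_I\cong\C\times(\C\setminus\pi\mathrm{i}I)$ is aspherical. A piece over a sector is a tube $\{\Re(x,y)\in\text{sector}\}$. A piece over a diagonal ray is the universal cover of a convex tube minus one complex line. Both kinds are contractible and miss the axes.

The pieces of $V_\emptyset$ over the rays of the axes are the sets
$$Q_{kl}=\{|\Im s-k\pi|<\pi/2,\ |\Im t-l\pi|<\pi/2\},\qquad k,l\in\Z .$$
Such a set meets only the line with $j=k-l$. If that line is removed, what is left is a homotopy circle generated by a meridian, which has infinite order in $\pi_1V_I$. This proves the contractibility conditions.

Let $L_I$ be the link. All its edges have length $\pi/4$. The graph $L_\emptyset$ is the complete bipartite graph on two sets $\{a_k\}_{k\in\Z}$ and $\{b_l\}_{l\in\Z}$, with the edge $a_kb_l$ bisected by a vertex $m_{kl}$ corresponding to $Q_{kl}$. So its cycles have at least $8$ edges.

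Call \emph{midpoints} the vertices of $L_I$ lying over some $m_{kl}$, and call $k-l$ their \emph{index}. For $I'\subset I$, the inclusion $V_I\subset V_{I'}$ induces a map $L_I\to L_{I'}$. This map is bijective on the edges at every vertex, except at the midpoints with index in $I\setminus I'$, because all the other pieces are unchanged.

Suppose that $c$ is a cycle in $L_I$ with fewer than $8$ edges. Midpoints alternate with the other vertices, so $c$ visits at most three midpoints. The image $\bar c$ of $c$ in $L_\emptyset$ lies in a tree, so it backtracks somewhere. This can only happen at a midpoint $m$ of $c$, of some index $j\in I$.

Any other midpoint of $c$ is at distance two edges from $m$, and $\bar c$ does not backtrack in between. If $m$ lies over $m_{kl}$, that midpoint therefore lies over $m_{kl'}$ with $l'\neq l$, or over $m_{k'l}$ with $k'\neq k$. Its index is not $j$.

Remove from $c$ the two edges at $m$. The remaining path maps to a closed path in a subtree of $L_\emptyset$ with no midpoint of index $j$. Over this subtree $L_{\{j\}}\to L_\emptyset$ is a covering, so the path is also closed in $L_{\{j\}}$.

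In $L_{\{j\}}$ the two removed edges now start at the same vertex, which is not a midpoint, and they have the same image in $L_\emptyset$. Hence they coincide in $L_{\{j\}}$. But $L_I\to L_{\{j\}}$ is injective on the edges at $m$, a contradiction.
\end{proof}

Suppose that no line over one of the axes is removed. Then that axis can be omitted from the decomposition of $\R^2$, and $V_I$ remains good. Indeed, the contractibility conditions are checked in the same way, and the link only loses some vertices of valence two.

\section{The $K(\pi,1)$ problem for arrangements with classical directions}\label{s:kpi}

\subsection{The arrangements $\wt\D_n(\Sigma)$}
We write $\Conf_n(\C)$ for the space of $n$ distinct ordered points of $\C$.

\begin{prop}\label{p:D}
For every $n$ and every $\Sigma$, the space $\Y(\wt\D_n(\Sigma))$ is a $K(\pi,1)$ space.
\end{prop}
\begin{proof}
Put $E_\Sigma=\Conf_2(\C)\times\Y(\wt\D_n(\Sigma))$. For $((a,b),x)\in E_\Sigma$ set
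$$w_i=\frac{a+b}{2}+\frac{a-b}{2}\cos 2\pi x_i .$$
We have $w_i=w_j$ exactly when $x_i\pm x_j\in\Z$. So $w$ defines a map $p:E_\Sigma\to\Conf_n(\C)$.

In $\mathcal O=\Conf_n(\C)\times\Conf_2(\C)$, the hypersurfaces $a=w_i$ and $b=w_i$ are smooth and have normal crossings. Give $\mathcal O$ the orbifold structure with order $2$ along them. The map
$$q:E_\emptyset\to\mathcal O,\qquad ((a,b),x)\mapsto(w,(a,b)),$$
is an orbifold covering. Indeed, $\cos2\pi x$ is the universal covering of the plane with cone points of order $2$ at $\pm1$. The map $q$ is the pull-back of the $n$-th power of this covering under the submersion with components $(2w_i-a-b)/(a-b)$.

On $q^{-1}\{a=w_i\}$ the function $x_i$ takes values in $\Z$, and on $q^{-1}\{b=w_i\}$ it takes values in $\frac12+\Z$. So it is locally constant on these sets. Consequently $E_\Sigma$ is obtained from $E_\emptyset$ by removing some of their connected components.

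We claim that $p$ is a locally trivial fibration. For $w$ in a small ball around $w^0$, choose homeomorphisms $\varphi_w$ of $\C$, depending continuously on $w$, such that $\varphi_{w^0}=\mathrm{id}$ and $\varphi_w$ is the translation by $w_i-w_i^0$ near each $w^0_i$. Applying $\varphi_w$ to $a$ and $b$ trivializes the orbifold $\mathcal O$ over the ball. The trivialization lifts to the covering $E_\emptyset$. The lift preserves each of the components above, so it restricts to $E_\Sigma$.

Lemma \ref{l:two} below shows that the components of the fibres of $p$ are aspherical. The base $\Conf_n(\C)$ is aspherical as well. The exact homotopy sequence gives $\pi_k(E_\Sigma)=0$ for $k\geq2$, and the same follows for the factor $\Y(\wt\D_n(\Sigma))$.
\end{proof}

\noindent{\bf Remark.} The argument does not use \cite{CMS} or \cite{PS}. For $\Sigma_i=\Z$ and $\Sigma_i=\emptyset$ it recovers the asphericity of the types $\wt B_n$ and $\wt D_n$.

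\begin{lemma}\label{l:two}
Let $O$ be the plane with $n\geq1$ cone points $w_1,\dots,w_n$ of order $2$. Let $Z_0$ be a manifold which is an orbifold covering of $\{(a,b)\in O\times O\mid a\neq b\}$. Let $Z$ be obtained from $Z_0$ by removing any family of components of the preimages of the curves $a=w_i$ and $b=w_i$. Then every component of $Z$ is a $K(\pi,1)$ space.
\end{lemma}
\begin{proof}
We use the following model of $O$. Take a closed disc with $n$ boundary points deleted. To each of its $n$ boundary arcs glue a \emph{leg}
$$\{x\in\C\mid |\Re x|\leq1\}/(x\sim-x)$$
along the boundary line of the leg. The cone points are the origins of the legs.

Let $T$ be the star with centre $c$ and $n$ edges $e_i=[0,1]$, where $0$ is the leaf $\ell_i$ and $1$ is $c$. Define $r:O\to T$ by sending the disc to $c$, and the point $x$ of the $i$-th leg to $|\Re x|\in e_i$.

Let $K=T\times T$, with each square $e_i\times e_i$ cut along its diagonal. Let $f:Z\to K$ be given by $(r(a),r(b))$. By Lemma \ref{l:crit} it is enough to check that the pieces over the three kinds of vertices are good.

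\smallskip
\emph{a) Vertices off the diagonal.} Over the open star of such a vertex we have $r(a)\neq r(b)$, so the condition $a\neq b$ is automatic. After rescaling the $r$-coordinate when $a$ and $b$ lie in the same leg, each piece is a product of two factors.

Each factor is either the open disc $O\setminus r^{-1}\{\ell_1,\dots,\ell_n\}$, or the strip $|\Re x|<1$, or this strip minus $0$. The contractibility conditions hold factor by factor. The link is a complete bipartite graph with edges of length $\pi/2$, so its cycles have length at least $2\pi$.

\smallskip
\emph{b) The vertex $(c,c)$.} A piece is a covering of the space of pairs of distinct points in an open disc, so it is aspherical. Over the star of the $i$-th diagonal edge, both points lie in the same open strip. The inclusion of this smaller configuration space is a homotopy equivalence. The pieces over the other edges and over the polygons at $(c,c)$ are contractible. So the contractibility conditions hold.

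The link $L$ of the piece maps to the link $L_K$ of $(c,c)$ in $K$. The graph $L_K$ is complete bipartite with edges of length $\pi/2$, and $n$ disjoint edges of it are bisected by vertices $d_1,\dots,d_n$ corresponding to the diagonals. Its cycles have length at least $2\pi$, and distinct $d_i$ are at distance $\pi$.

The map $L\to L_K$ is locally injective except over the $d_i$. A cycle of $L$ shorter than $2\pi$ would have a tree as its image. This tree has at least two leaves, and the image path backtracks at each of them. These leaves are therefore distinct vertices $d_i$ and $d_j$, which forces the length to be at least $2\pi$.

\smallskip
\emph{c) The vertices $(\ell_i,\ell_i)$.} Here an orbifold chart is
$$\{(x,y)\mid |\Re x|<1,\ |\Re y|<1,\ x\neq\pm y\},$$
and the two triangles of $K$ at the vertex unfold to the eight sectors of $\R^2$. A radial stretching of the real parts identifies the chart with $\{x\neq\pm y\}\subset\C^2$, preserving the sectors and the complex axes.

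So each piece of $Z_0$ has universal cover $V_\emptyset$. The corresponding piece of $Z$ is covered by $V_I$, where $I$ indexes the lines lying over removed components. It is good by Lemma \ref{l:model}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main2}}
For $i\neq j$, let $G_{ij}$ be the set of isometries $\gamma$ of $\R$ such that the hyperplane $x_i=\gamma(x_j)$ belongs to $\A$. Join $i$ and $j$ when $G_{ij}\neq\emptyset$. The space $\Y(\A)$ is a product over the components of this graph, so we may assume that the graph is connected. The case $n=1$ is trivial.

\smallskip
\emph{The case $n=2$.} Let $K$ be a closed square whose corners lie on no line of $\A$, and whose boundary contains no vertex of $\A$. Subdivide it by the lines of $\A$, and put $Z=\Y(\A)\cap\mathrm{Re}^{-1}(K)$.

A boundary vertex of $K$ lies on at most one line. Its piece is contractible or a homotopy circle, its link is a tree, and it is good.

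Through an interior vertex pass two orthogonal lines, or three or four lines. After a translation and possibly a rotation by $\pi/4$, these are the two diagonals together with some of the axes. So the piece is covered by $V_\emptyset$, $V_{2\Z}$, $V_{2\Z+1}$ or $V_\Z$. It is good by Lemma \ref{l:model} and the paragraph following it.

Thus $Z$ is aspherical by Lemma \ref{l:crit}. Every compact subset of $\Y(\A)$ lies in such a $Z$, so $\Y(\A)$ is aspherical.

\smallskip
\emph{The case $n\geq3$.} Let $i,j,k$ be distinct. The hyperplanes $x_i=\gamma(x_j)$ and $x_j=\gamma'(x_k)$ meet at angles $\pi/3$ and $2\pi/3$. The only other hyperplane of the allowed form through their intersection is $x_i=\gamma\gamma'(x_k)$. Since there are no obtuse angles,
$$G_{ij}G_{jk}\subset G_{ik}.$$
So all the $G_{ij}$ are non-empty. After changing each coordinate by an isometry, we may assume that they all contain the identity. The inclusions then show that they are all equal to one group $G$, which is discrete by local finiteness.

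Let $F\subset\R$ be the set of fixed points of the reflections in $G$. Suppose that $x_i=a$ belongs to $\A$, with $a\notin F$, and let $\gamma\in G$ and $j\neq i$. This hyperplane meets $x_i=\gamma(x_j)$ at angles $\pi/4$ and $3\pi/4$, so a third hyperplane of $\A$ contains the intersection.

The third hyperplane cannot be $x_i=\gamma'(x_j)$, since then $\gamma'\gamma^{-1}$ would be a reflection fixing $a$. So it is $x_j=\gamma^{-1}(a)$. It follows that $\A$ consists of the hyperplanes
$$x_i=\gamma(x_j)\quad(i\ne j,\ \gamma\in G),\qquad\qquad x_i=a\quad(a\in M\cup\Sigma_i),$$
where $M\subset\R\setminus F$ is a closed discrete $G$-invariant set, and the $\Sigma_i$ are subsets of $F$.

If $F=\emptyset$, then $G$ acts freely on $\C\setminus M$. Forgetting the coordinates one at a time gives a tower of bundles, each with fibre $\C$ minus a discrete set. So $\Y(\A)$ is aspherical.

If $F\neq\emptyset$, we may assume that $G=\{x\mapsto\pm x\}$ or $G=\{x\mapsto\pm x+m\mid m\in\Z\}$. Suppose first that $M$ is a union of $s<\infty$ orbits; this is automatic for the second group. If $s=0$, the result is Theorem \ref{t:del} for some $\D_n^k$, or Proposition \ref{p:D}.

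If $s>0$, consider the arrangement $\A'$ of the same kind in $n+s$ variables, with $M=\emptyset$ and $\Sigma_{n+1}=\dots=\Sigma_{n+s}=F$. Projection to the last $s$ coordinates makes $\Y(\A')$ a bundle with fibre $\Y(\A)$. Local trivializations come from $G$-equivariant isotopies of $\C$ supported near $s$ free orbits. The base and the total space are aspherical by the case $s=0$, and therefore so is the fibre.

Finally let $G=\{x\mapsto\pm x\}$ and let $M$ be infinite. Choose $R>0$ outside $M$, and an odd homeomorphism $(-R,R)\to\R$ fixing $M\cap(-R,R)$. Applied to the real parts, it identifies $\Y(\A)\cap\{|\Re x_i|<R \text{ for all } i\}$ with a complement of the kind just treated. These open sets exhaust $\Y(\A)$. \qed

\section{Simplicial arrangements}\label{s:simp}

In this section $\A$ satisfies the hypotheses of Theorem \ref{t:main}. We view $\R^n$ as the hyperplane $\delta=1$ in $\R^{n+1}$, so that the hyperplanes of $\A$ are given by linear forms. For each chamber $C$, the $n+1$ walls form a basis of the dual space. For $J\subsetneq\Pi(C)$, the arrangement $\A_J$ is the finite simplicial arrangement of the hyperplanes containing a face of $C$. Since all chambers are bounded, $\A$ itself is infinite.

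\subsection{The walls of a chamber}

\begin{lemma}\label{l:conn}
The graph $\Pi(C)$ is connected, and each of its proper connected subsets is of type $A$ or $D$.
\end{lemma}
\begin{proof}
Suppose that $\Pi(C)=\Pi_1\sqcup\Pi_2$, with both parts non-empty and no edge between them. Cross a wall $\gamma\in\Pi_1$. For $\gamma'\in\Pi_1$ and $\gamma''\in\Pi_2$, the arrangement $\A_{\{\gamma,\gamma',\gamma''\}}$ is a product. So the new chamber has a partition of the same kind, with the same two spans.

By induction along galleries, $\A=\A_{\Pi_1}\cup\A_{\Pi_2}$. This set is finite, a contradiction.

A proper connected subset can now be enlarged to a connected set of $n$ walls. The latter defines an irreducible vertex localization, which is classical by hypothesis.
\end{proof}

\begin{lemma}\label{l:h}
Let $J=\Pi(C)\setminus\{\alpha\}$ be connected and of type $D$, with adapted frame $(y_1,\dots,y_n)$ and walls $\beta,\beta_1,\dots,\beta_{n-1}$. Then $\alpha$ is not joined to any of $\beta,\beta_1,\dots,\beta_{n-3}$, and $J'=\Pi(C)\setminus\{\beta\}$ is connected. Moreover, there is a linear form $h$ such that one of the following holds:
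\begin{itemize}
\item[(A)] $J'$ is of type $A$, with $\alpha=h-y_n$ and hyperplanes $y_i-y_j$ and $h-y_j$;
\item[(D)] $J'$ is of type $D$, with adapted frame $(h-y_n,\dots,h-y_1)$ and special wall $\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\alpha$ is joined to one of $\beta,\beta_1,\dots,\beta_{n-2}$. Then $\Pi(C)\setminus\{\beta_{n-1}\}$ is connected, and it contains the set $J\setminus\{\beta_{n-1}\}$, which is of type $D$ and has $n-1\geq5$ walls. So it is of type $D$. By (F1) and Lemma \ref{l:frame}, $\alpha$ is its last wall, and within it $\alpha$ is joined only to $\beta_{n-2}$.

In all cases, then, $\alpha$ is joined only to $\beta_{n-2}$ or $\beta_{n-1}$ or both. Hence $J'$ is connected.

If $J'$ is of type $A$, it is the path $\beta_1,\dots,\beta_{n-1},\alpha$. Scale $\alpha$ as in (F2) and put $h=y_n+\alpha$.

Suppose that $J'$ is of type $D$, with adapted frame $(y'_1,\dots,y'_n)$. Its connected subset $\{\beta_1,\dots,\beta_{n-1}\}$ is of type $A$. So, possibly after changing the sign of $y'_1$, the special wall is $\alpha$.

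Since $\alpha$ is joined to neither $\beta_1$ nor $\beta_2$, the two paths run in opposite directions. By (F2) we can scale $y'$ so that $y'_{i+1}-y'_i=\beta_{n-i}$ for all $i$. Then $h=y'_i+y_{n+1-i}$ is independent of $i$.
\end{proof}

We call $(y;h)$ a \emph{datum} of $C$, of kind (A) or (D). Its $n+1$ forms are a basis of the dual space.

The kind and the form $h$ are determined by $\A_{J'}$ together with the set $\{y_1,\dots,y_n\}$. Indeed, $\A_{J'}$ determines the forms $h-y_j$ up to order and scalars (by Lemma \ref{l:frame} in kind (D)). Their differences $y_l-y_j$ then fix the order and the scalars.

In the same way, the kind and $h$ are determined by $\A_{J_0}$ and $\{y_2,\dots,y_n\}$, where
$$J_0=\{\beta_2,\dots,\beta_{n-1},\alpha\}.$$
This set has $n-1\geq5$ walls.

\begin{lemma}\label{l:prop}
Let $(y;h)$ be a datum of $C$, and let $C'$ be an adjacent chamber. Then $C'$ has a datum $(y';h')$ of the same kind, with the following property.
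\begin{itemize}
\item In kind {\rm(A)}, $(y'_1,\dots,y'_n,h')$ is a signed permutation of $(y_1,\dots,y_n,h)$.
\item In kind {\rm(D)}, $h'=h$, and $y'$ is a signed permutation of $y$ modulo $2h\Z$.
\end{itemize}
\end{lemma}
\begin{proof}
We distinguish cases according to the wall that is crossed.

\smallskip
\emph{The wall $\beta_i$.} The vertices opposite to $\alpha$ and to $\beta$ belong to both chambers. An adapted frame $y'$ for $C'$ at the first vertex is obtained by exchanging $y_i$ and $y_{i+1}$. Its special wall is not in the span of $J'$, so the second vertex is again opposite to the special wall. Thus $\A_{J'}$ is unchanged, and $h'=h$.

\smallskip
\emph{The wall $\beta$.} If $\beta=y_1+y_2$, change the sign of $y_1$. This does not affect $J_0$, hence does not affect $h$, and it brings us back to the previous case.

If $\beta=y_1$, take $y'=(-y_1,y_2,\dots,y_n)$. No wall of $J_0$ is joined to $\beta$, so $J_0$ is unchanged and $h'=h$.

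\smallskip
\emph{The wall $\alpha$, in kind {\rm(D)}.} The pair $(h-y_n,\dots,h-y_1;h)$ is also a datum of $C$ of kind (D), and $\alpha$ is its special wall. By the previous case, $C'$ has a datum $(u;h)$ of kind (D) in which $u$ is a signed permutation of the forms $h-y_j$.

Then $(h-u_n,\dots,h-u_1;h)$ is a datum of $C'$ as well. Its entries are, in some order, one of $y_j$ and $2h-y_j$ for each $j$.

\smallskip
\emph{The wall $\alpha$, in kind {\rm(A)}.} The walls of $C'$ are
$$\beta,\ \beta_1,\ \dots,\ \beta_{n-2},\ h-y_{n-1},\ y_n-h .$$
The first $n$ of them form a connected set containing $J\setminus\{\beta_{n-1}\}$, so this set is of type $D$. By Lemma \ref{l:frame} and (F2), it has adapted frame $(y_1,\dots,y_{n-1},h)$. The arrangement $\A_{J'}$ is unchanged, so the datum is of kind (A), with $h'=y_n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
There are two cases.

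\smallskip
\emph{a) Some chamber has a connected set of $n$ walls of type $D$.} Let $(y;h)$ be a datum of that chamber. Lemma \ref{l:prop} propagates it to all chambers.

In kind (A), every wall of every chamber would be a form, a sum or a difference taken from the finite set $\{y_1,\dots,y_n,h\}$. Then $\A$ would be finite. So the kind is (D).

For any datum $(y';h)$ of kind (D), the forms $y'_2$ and $h-y'_2$ are positive on the chamber. Hence $h>0$ on all chambers, and so $h\geq0$ on the hyperplane $\delta=1$. This forces $h$ to be a positive multiple of $\delta$. Rescale the datum so that $h=\frac12\delta$, and use $x_i=y_i$ as affine coordinates on $\R^n$.

Up to a signed permutation and an integral translation, each chamber is now either the alcove
$$|x_1|<x_2<\dots<x_{n-1}<\min(x_n,\,1-x_n)$$
of type $\wt D_n$, or the part of this alcove where $x_1>0$, or $x_n<\frac12$, or both.

Thus no hyperplane $x_i\pm x_j=m$ with $m\in\Z$ cuts a chamber, so all these hyperplanes belong to $\A$. Every other wall has the form $x_i=\sigma$ with $\sigma\in\frac12\Z$. Therefore $\A=\wt\D_n(\Sigma)$ for some $\Sigma$, and Proposition \ref{p:D} applies.

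\smallskip
\emph{b) There is no such chamber.} Then every proper connected set of walls is of type $A$. So $\Pi(C)$ is a path or a cycle, and every localization is a product of reflection arrangements of type $A$.

Crossing a wall gives a bijection between the walls of adjacent chambers. It is an isomorphism of graphs, since this can be checked in localizations of rank at most $3$.

Let $W$ be the Coxeter group of this graph, with all labels equal to $3$. Crossing walls defines an action of $W$ on chambers with labelled walls, because the Coxeter relations hold in the localizations. We obtain a simplicial map from the Coxeter complex of $W$ to the triangulation of $\R^n$ defined by $\A$.

This map is an isomorphism on the star of each vertex. So it is a covering, and hence an isomorphism. In particular $W$ is infinite, so the graph is a cycle and $W$ has type $\wt A_n$.

The space $\Y(\A)$ is homotopy equivalent to its Salvetti complex \cite{Sal}. The cells of that complex are the pairs consisting of a chamber and one of its faces. Their incidences depend only on the face relation and on the gallery distance. So $\Y(\A)$ is homotopy equivalent to the complement of the reflection arrangement of type $\wt A_n$, which is aspherical by \cite{Oko}. \qed

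\medskip
\noindent{\bf Remark.} Conversely, every $\wt\D_n(\Sigma)$ with $n\geq6$ satisfies the hypotheses of Theorem \ref{t:main}. The alcove displayed above is cut only by $x_1=0$ and $x_n=\frac12$, and all the resulting parts are simplices. The irreducible vertex localizations are of the form $\D_n^k$.

An affine isomorphism between two of these arrangements is determined by the images of the vertices of one chamber, for which there are countably many possibilities. So they fall into uncountably many affine isomorphism classes. Only countably many of these classes are invariant under a lattice of translations of rank $n$.

\end{document}
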